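# A short proof of the reciprocity law for standard L-values of vector-valued Siegel cusp forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pitale, Saha and Schmidt proved a reciprocity law for the critical values of the twisted standard L-function of a vector-valued Siegel cusp form of degree 2 and arbitrary level. We give a short proof of their theorem at full strength. A lemma of linear algebra replaces the structure theory of nearly holomorphic forms and the rationality of projection operators. One gamma-integral computation evaluates the archimedean integral for all weights.

## 1. The theorem, earlier proofs, and what is new

Let $k_1\ge k_2\ge3$ be integers of the same parity. Let $\Pi$ range over the cuspidal automorphic representations of $\mathrm{GSp}_4(\mathbb A_{\mathbb Q})$ for which $\Pi_\infty$ is the holomorphic discrete series of weight $(k_1,k_2)$, trivial on positive scalars. This set is stable under $\Pi\mapsto{}^\sigma\Pi$ for $\sigma\in\operatorname{Aut}(\mathbb C)$ [BHR]. Dirichlet characters are taken primitive, and $G(\chi)$ is the Gauss sum.

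**Theorem A** ([PSS, Theorem 1.1]). *There are real numbers $C(\Pi)>0$ with the following properties.*

1. *$C(\Pi)=C(\Pi')$ if $\Pi$ and $\Pi'$ are nearly equivalent.*
2. *$C(\Pi)$ is unchanged when $\Pi$ is twisted by a Dirichlet character of the multiplier.*
3. *Let $\chi(-1)=(-1)^{k_2}$, $1\le r\le k_2-2$ and $r\equiv k_2 \pmod 2$, with $r\ne1$ if $\chi^2=1$. For every finite set $S\ni\infty$ of places and every $\sigma\in\operatorname{Aut}(\mathbb C)$,*
$$
\sigma\left(\frac{L^S(r,\Pi\boxtimes\chi,\varrho_5)}{(2\pi i)^{3r}G(\chi)^3C(\Pi)}\right)
=\frac{L^S(r,{}^\sigma\Pi\boxtimes\chi^\sigma,\varrho_5)}{(2\pi i)^{3r}G(\chi^\sigma)^3C({}^\sigma\Pi)} .
$$
*In particular, the quotient lies in $\mathbb Q(\Pi,\chi)$.*

**Earlier work.** Scalar weights were treated by Harris [Ha], Sturm [St], Böcherer–Schmidt [BS], Shimura [S00] and others. Kozima [Ko] treated certain vector weights at level one. I know two routes to Theorem A.

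* The proof in [PSS] rests on a structure theorem for nearly holomorphic forms and an $\operatorname{Aut}(\mathbb C)$-equivariant cuspidal projection, both from [PSS2]. Its archimedean part uses Blattner's formula, a matrix coefficient, Selberg's integral, a second computation in Iwasawa coordinates, and two comparisons of Haar measures. Horinaga, Pitale, Saha and Schmidt [HPSS] extend the result to all degrees. They quote the same integral and develop the structure theory further.
* Liu [L1, L2] uses vector-valued differential operators. She evaluates the archimedean integral through the Weil representation, pluriharmonic polynomials and formal degrees. This route needs no parity condition; see [Ch, §3].

Horinaga and Kakuhama [HK] have recently treated the left half plane and some cases with $r=1$, $\chi^2=1$.

**What is new.** The statement is known. The proof is simpler in three ways.

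* **No projection.** Lemma 1 obtains the reciprocity law from a rational kernel and a single eigenform. The kernel need not be holomorphic or cuspidal, and we never decompose it. This replaces the orthogonal-basis argument that goes back to Garrett [G92]. I know of no earlier use of the lemma.
* **One archimedean computation.** Lemma 4 treats all weights at once, using Parseval's formula and the gamma integral of the cone of positive matrices.
* **No period relations.** We define $C(\Pi)$ from a canonically normalized form. No comparison of Petersson norms and no nonvanishing of $L(r,\Pi\boxtimes\chi,\varrho_5)$ is needed.

The pullback method is due to Garrett [G84] and Böcherer [B85]. The idea of using a vector of scalar weight $k_1$ comes from [PSS]. The integral in Lemma 4 is an instance of Neretin's matrix beta integral [Ne], and the technique is familiar from the Berezin transform [UU, AZ]. We include the computation.

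No result of [PSS], [PSS2], [HPSS], [L1] or [L2] is used. Since it costs nothing, we work in any degree $n\ge2$ until the last step.

## 2. Notation and standard facts

Fix integers $k=k_1\ge\dots\ge k_n>n$ of the same parity. Let $\rho$ be the representation of $\mathrm{GL}_n/\mathbb Q$ with this highest weight, with a fixed rational basis. Let $N\ge3$, and let $\Gamma\subset\mathrm{Sp}_{2n}(\mathbb Z)$ be the principal congruence subgroup of level $N$. Write $S_\rho(N)$ for its holomorphic cusp forms of weight $\rho$.

On the Siegel half space $\mathbb H_n$ write $z=x+iy$. Put $h=(n+1)/2$ and $d\mu=\det y^{-2h}dx\,dy$, where $dx=\prod_{a\le b}dx_{ab}$ and likewise for $dy$. For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ put $j(g,z)=\det(cz+d)$ and $(F|_kg)(z)=j(g,z)^{-k}F(gz)$. The Petersson product
$$
\langle F_1,F_2\rangle=\operatorname{vol}(\Gamma\backslash\mathbb H_n)^{-1}\int_{\Gamma\backslash\mathbb H_n}F_1\overline{F_2}\,\det y^k\,d\mu
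$$
does not depend on the level.

A *nearly holomorphic* modular form is one that is a polynomial in the entries of $y^{-1}$ with holomorphic coefficients. Those of given weight and level and of bounded degree form a finite-dimensional space [S00, §14]. Each has a unique expansion $F=\sum_\nu a_\nu(F)e_\nu$ in the functions
$$
e_\nu(z)=\bigl(\text{a monomial in the entries of }(\pi y)^{-1}\bigr)\,e^{2\pi i\operatorname{tr}Tz},\qquad T={}^tT\in M_n(\mathbb Q).
$$
Put $F^\sigma=\sum\sigma(a_\nu(F))e_\nu$, and likewise for vector-valued forms and for functions of two variables. A family of numbers or forms is *equivariant* if conjugating its data by $\sigma$ conjugates it by $\sigma$.

We use the following classical facts.

**(F1) Conjugation** [S00, §10]. The map $f\mapsto f^\sigma$ preserves holomorphic modular forms, and cusp forms, of given weight and level $N$, in every degree. It commutes with the Hecke operators of the symplectic group at $p\nmid N$. Suppose $\sigma(e^{2\pi i/N})=e^{2\pi it/N}$. Then for integral symplectic $\gamma,\gamma'$,
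$$
(f|\gamma)^\sigma=f^\sigma|\gamma'\qquad\text{if }\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix},\quad\gamma'\equiv\begin{pmatrix}a&tb\\t^{-1}c&d\end{pmatrix}\pmod N.
$$

**(F2) Differential operators** [S00, §§12–14 and A8]. Let $\tau$ be the symmetric square of the standard representation of $\mathrm{GL}_n$. Shimura's operator
$$\nabla f=(2\pi i)^{-1}\rho(y)^{-1}\partial_z(\rho(y)f)$$
takes weight $\rho$ to weight $\rho\otimes\tau$, and its iterate $\nabla^e$ takes weight $\rho$ to $\rho\otimes\operatorname{Sym}^e\tau$. It commutes with $\sigma$ and with the slash action of $\mathrm{Sp}_{2n}(\mathbb R)$. On the group it is, up to a constant, the action of $\mathfrak p^+$.

On $\mathbb H_{2n}$, with $Z=X+iY$, the normalized Maass operator $\delta_\kappa$ takes weight $\kappa$ to $\kappa+2$. It has the same two commutation properties, and by Cayley's identity [Ma, §19]
$$
\delta_\kappa\det Y^s=(4\pi)^{-2n}\prod_{j=0}^{2n-1}\Bigl(s+\kappa-\frac j2\Bigr)\det Y^{s-1}.\tag{1}
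$$

**(F3) Siegel Eisenstein series** [S83], [S00, §17], [Fe, Theorem 15.1]. Let $\chi$ have conductor dividing $N$, with $\chi(-1)=(-1)^\kappa$. On $\mathbb H_{2n}$ consider
$$
\det Y^s\sum_{(C,D)}\chi(\det D)\det(CZ+D)^{-\kappa}\,|\det(CZ+D)|^{-2s},
$$
summed over $\mathrm{GL}_{2n}(\mathbb Z)$-classes of coprime symmetric pairs with $C\equiv0\pmod N$. This series continues meromorphically in $s$, with locally uniform moderate growth away from its poles. Suppose $\kappa\ge n+1$, and $\chi^2\ne1$ if $\kappa=n+1$. Then it is regular at $s=0$, and its value there is a holomorphic modular form, equivariant in $\chi$.

**(F4) The Hecke series** [B86]. For $g\in\mathrm{Sp}_{2n}(\mathbb Q)$, let $d(g)$ be the index in $\mathbb Z^{2n}$ of the lattice of row vectors
$$\Lambda_g=\{\xi\in\mathbb Z^{2n}:\xi g\in\mathbb Z^{2n}\}.$$
It is the product of the denominators of the elementary divisors of $g$. Let $\mathcal G$ be the group of those $g$ that are integral at the primes dividing $N$ and congruent to $1$ modulo $N$.

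Let $F$ be a Hecke eigenform at all $p\nmid N$, with Satake parameters $\alpha_{p,j}$. Put
$$
L^N(u,F,\chi)=\prod_{p\nmid N}\Bigl[(1-\chi(p)p^{-u})\prod_{j=1}^n(1-\chi(p)\alpha_{p,j}p^{-u})(1-\chi(p)\alpha_{p,j}^{-1}p^{-u})\Bigr]^{-1}.
$$
For large $\operatorname{Re}u$, Böcherer's local identity and strong approximation give
$$
\sum_{g\in\Gamma\backslash\mathcal G}\frac{\chi(d(g))}{d(g)^{u+n}}\,F|g=\frac{L^N(u,F,\chi)}{b(u,\chi)}\,F,\qquad
b(u,\chi)=L^N(u+n,\chi)\prod_{j=0}^{n-1}L^N(2u+2j,\chi^2).\tag{2}
$$

**(F5) Constants.** With $t$ as in (F1), $\sigma(G(\chi))=\chi^\sigma(t)^{-1}G(\chi^\sigma)$. Hence $G(\chi^2)/G(\chi)^2$ is equivariant. If $a\ge2$ and $\chi(-1)=(-1)^a$, then $L^N(a,\chi)/((2\pi i)^aG(\chi))$ is nonzero and equivariant [S76, Lemma 5]. By Siegel's volume formula, $\operatorname{vol}(\Gamma\backslash\mathbb H_n)\in\pi^{nh}\mathbb Q^\times$.

### Passing to scalar weight

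Let $V$ be the $(\mathfrak g,K_\infty)$-module of the holomorphic discrete series of $\mathrm{Sp}_{2n}(\mathbb R)$ of weight $\rho$. By Harish-Chandra's theory, every nonzero $f\in S_\rho(N)$ generates a copy of $V$, and $V$ is freely generated over $\operatorname{Sym}\mathfrak p^+$ by its lowest $K_\infty$-type. Its infinitesimal character is $(k_j-j)_{1\le j\le n}$.

The algebra $\operatorname{Sym}\tau$ contains each irreducible representation with even nonnegative highest weight exactly once [GW, §5.7]. One of these is $\rho^\vee\otimes\det^k$, of highest weight $(k-k_n,\dots,k-k_1)$. So there is exactly one $e$ admitting a nonzero $\mathrm{GL}_n$-map
$$P:\rho\otimes\operatorname{Sym}^e\tau\to{\det}^k,$$
and $P$ is unique up to a scalar. Choose $P$ over $\mathbb Q$ and put $\mathcal D=P\circ\nabla^e$.

Thus the vectors of scalar weight $k$ in $V$ form a line. For $0\ne f\in S_\rho(N)$, the form $\mathcal Df$ spans this line in the copy of $V$ generated by $f$. In particular, it is a nonzero, rapidly decreasing, nearly holomorphic form of weight $k$. By (F2), $\mathcal D$ commutes with $\sigma$ and with the Hecke operators.

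## 3. The key lemma

**Lemma 1.** *Let $\mathcal N$ be a finite-dimensional space of nearly holomorphic forms of weight $k$. Let $K,K'\in\mathcal N\otimes\mathcal N$ be symmetric, and let $F,F'\in\mathcal N$ be nonzero cusp forms. Suppose that $K'=K^\sigma$, $F'=F^\sigma$, and*
$$
\langle K(\cdot,w),F\rangle=c\,F(w),\qquad\langle K'(\cdot,w),F'\rangle=c'F'(w).
$$
*Then $\sigma\bigl(c/\langle F,F\rangle\bigr)=c'/\langle F',F'\rangle$.*

*Proof.* Write $K=\sum_\nu K_\nu(z)e_\nu(w)$ with $K_\nu\in\mathcal N$, and similarly for $K'$. Then $K'_\nu=K_\nu^\sigma$, and
$$
\langle K_\nu,F\rangle=c\,a_\nu(F),\qquad\langle K'_\nu,F'\rangle=c'\,\sigma(a_\nu(F)).
$$
Let $W$ be the span of the $K_\nu$. The functionals $a_\nu$ span the dual of $\mathcal N$, so $K\in W\otimes\mathcal N$. By symmetry $K\in\mathcal N\otimes W$. Pairing the first variable with $F$ gives $cF\in W$.

If $c\ne0$, we can therefore write $F$ as a finite sum $\sum b_\nu K_\nu$. Then $F'=\sum\sigma(b_\nu)K'_\nu$. With $\beta=\sum b_\nu a_\nu(F)$ we obtain
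$$
\langle F,F\rangle=c\,\beta,\qquad\langle F',F'\rangle=c'\,\sigma(\beta),
$$
which proves the claim. If $c'\ne0$, apply the same argument to $\sigma^{-1}$. If $c=c'=0$, there is nothing to prove. ∎

It remains to construct an equivariant kernel whose eigenvalue is the L-value.

## 4. The kernel

Let $\chi$ have conductor dividing $N$, with $\chi(-1)=(-1)^k$. Regard a coprime symmetric pair of size $2n$ as a $2n\times4n$ matrix $M=(C,D)$, and put $j(M,Z)=\det(CZ+D)$. For such a pair $R$, and $\kappa\equiv k\pmod2$, define
$$
E_\kappa(Z,s;\chi,R)=\det Y^s\sum_M\chi(\det U_M)\,j(M,Z)^{-\kappa}|j(M,Z)|^{-2s}.
$$
The sum is over the classes of pairs with $M\equiv U_MR\pmod N$ for some $U_M\in\mathrm{GL}_{2n}(\mathbb Z/N)$, necessarily unique. For $R=(0,1)$ this is the series of (F3). Slashing by $\gamma\in\mathrm{Sp}_{4n}(\mathbb Z)$ replaces $R$ by $R\gamma$.

From now on take, in $n\times n$ blocks,
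$$
R=\left(\begin{array}{cc|cc}1&-1&0&0\\0&0&1&1\end{array}\right),\qquad
K(z,w;s,\chi)=E_k\left(\begin{pmatrix}z&0\\0&w\end{pmatrix},s;\chi,R\right).
$$

**Lemma 2.** *Let $1\le r\le k-n$ and $r\equiv k-n\pmod 2$, with $\chi^2\ne1$ if $r=1$. Put $m=(k-n-r)/2$. Then $K(z,w;s,\chi)$ is regular at $s=-m$, and*
$$
K_\chi(z,w)=G(\chi)^n\,\pi^{-2nm}K(z,w;-m,\chi)
$$
*is nearly holomorphic of bounded degree in each variable and satisfies $K_\chi^\sigma=K_{\chi^\sigma}$.*

*Proof.* Put $\kappa=r+n$ and choose $\gamma\in\mathrm{Sp}_{4n}(\mathbb Z)$ with lower half $R$. By (F3) and (F1),
$$E_\kappa(Z,0;\chi,R)^\sigma=E_\kappa(Z,0;\chi^\sigma,R'),$$
where $R'$ is obtained modulo $N$ by multiplying the left half of $R$ by $t^{-1}$. The shape of $R$ gives $R'\equiv\operatorname{diag}(t^{-1}1_n,1_n)R$. Hence the right side equals $\chi^\sigma(t)^nE_\kappa(Z,0;\chi^\sigma,R)$. By (F5), the holomorphic form $G(\chi)^nE_\kappa(Z,0;\chi,R)$ is equivariant.

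Applying (1) termwise and continuing analytically gives
$$
\delta_{k-2}\cdots\delta_{\kappa+2}\,\delta_\kappa\,E_\kappa(Z,s;\chi,R)=q(s)\,\pi^{-2nm}E_k(Z,s-m;\chi,R),
$$
where
$$q(s)=4^{-2nm}\prod_{l=0}^{m-1}\prod_{j=0}^{2n-1}\Bigl(s+\kappa+l-\frac j2\Bigr).$$
Since $\kappa>n$, we have $q(0)\in\mathbb Q^\times$. So $G(\chi)^n\pi^{-2nm}E_k(Z,-m;\chi,R)$ is nearly holomorphic and equivariant.

Its Fourier indices are positive semidefinite with bounded denominators, so only finitely many have given diagonal blocks. Restriction to $\operatorname{diag}(z,w)$ therefore commutes with $\sigma$. ∎

Next we unfold the kernel, as in [G84, G92]. Put
$$
\Phi_s(z,w)=\det(z+w)^{-k}\left(\frac{\det\operatorname{Im}z\,\det\operatorname{Im}w}{|\det(z+w)|^2}\right)^s .
$$
Let $\varepsilon=\operatorname{diag}(-1_n,1_n)$. For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathcal G$ put
$$g^*=\varepsilon g^{-1}\varepsilon=\begin{pmatrix}{}^td&{}^tb\\{}^tc&{}^ta\end{pmatrix}.$$
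The map $g\mapsto g^*$ is an anti-involution of $\mathcal G$ preserving $\Gamma$. It preserves elementary divisors, so $d(g^*)=d(g)$.

**Lemma 3.** *For large $\operatorname{Re}s$,*
$$
K(z,w;s,\chi)=\sum_{g\in\mathcal G}\frac{\chi(d(g))}{d(g)^{k+2s}}\,j(g,z)^{-k}\,\Phi_s(gz,w).
$$
*For all $s$, $K$ is symmetric in $z,w$ and has weight $k$ for $\Gamma$ in each variable.*

*Proof.* Split $C=(C_1,C_2)$ and $D=(D_1,D_2)$ into blocks of $n$ columns. Record $M$ as the pair of square matrices $M_1=(C_1,D_1)$ and $M_2=(C_2,D_2)$. Then $R$ becomes $(1,\varepsilon)$. The condition $C\,{}^tD=D\,{}^tC$ becomes
$$M_1J\,{}^tM_1+M_2J\,{}^tM_2=0,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

If $M$ occurs in the sum, then $B=M_2\varepsilon$ is congruent to $U_M$, hence invertible modulo $N$. Thus $(M_1,M_2)=B(g,\varepsilon)$ with $g\equiv1\pmod N$. Since $\varepsilon J\varepsilon=-J$, the displayed condition says that $g$ is symplectic. So $g\in\mathcal G$.

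Conversely, let $g\in\mathcal G$. The matrix $B(g,\varepsilon)$ is integral and primitive exactly when the rows of $B$ form a basis of $\Lambda_g$. In that case $|\det B|=d(g)$ is prime to $N$, and $M\equiv BR$. Thus the classes in the sum correspond bijectively to the elements of $\mathcal G$.

Choose $\det B>0$. Then $\chi(\det U_M)=\chi(d(g))$, and
$$
j\bigl(M,\operatorname{diag}(z,w)\bigr)=d(g)\det\begin{pmatrix}az+b&-w\\cz+d&1\end{pmatrix}=d(g)\,j(g,z)\det(gz+w).
$$
This proves the formula, and with it the modularity in $z$. Finally,
$$j(g,z)\det(gz+w)=\det(az+b+wcz+wd)$$
is unchanged by $(g,z,w)\mapsto(g^*,w,z)$, as one sees by transposing. This proves symmetry. Both properties persist under analytic continuation. ∎

## 5. The eigenvalue

Throughout this section $u=k+2s-n$. Define
$$
(I_sH)(w)=\int_{\mathbb H_n}\Phi_s(-\bar z,w)\,H(z)\det y^k\,d\mu(z).
$$

**Lemma 4.** *Let $F=\mathcal Df$ with $f\in S_\rho(N)$. For large $\operatorname{Re}s$ we have $I_sF=A(u)F$, where*
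$$
A(u)=i^{-nk}\,\pi^{nh}\,2^{n(3-n)/2-nu}\prod_{j=1}^n
\frac{\Gamma\bigl(\frac{u+k_j-j}2\bigr)}{\Gamma\bigl(\frac{u+k+j}2\bigr)}\cdot
\frac{\Gamma\bigl(\frac{u-k_j+j}2\bigr)}{\Gamma\bigl(\frac{u-k+j}2\bigr)}.\tag{3}
$$
*For integers $1\le r\le k_n-n$ we have $A(r)\in i^{-nk}\pi^{nh}\mathbb Q^\times$.*

*Proof.* **Step 1: the eigenvalue depends only on $V$.** This is Selberg's averaging principle. Say that $H$ has *type $V$* if $\varphi_H(g)=(H|_kg)(i)$ generates a module isomorphic to $V$. Put
$$H^\natural=\int_{K_\infty}j(\theta,i)^k\,(H|_k\theta)\,d\theta,$$
with $K_\infty$ of volume one.

The function $\varphi_{H^\natural}$ is real analytic, being finite under $K_\infty$ and under the centre of $U(\mathfrak g)$. Its derivative at $1$ along $X\in U(\mathfrak g)$ is the value at $1$ of the projection of $X\varphi_H$ to the weight $k$ line. That value is $c_XH(i)$, where $c_X$ depends only on $V$ and $X$. Hence $H^\natural=H(i)\,\omega$ for a function $\omega$ depending only on $V$.

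The operator $I_s$ commutes with the slash action, because
$$\det(gw-\overline{gz})=j(g,w)^{-1}\,\overline{j(g,z)}^{\,-1}\det(w-\bar z).$$
So, whenever the first integral converges absolutely,
$$(I_sH)(i)=(I_sH^\natural)(i)=A(u)H(i),\qquad A(u):=(I_s\omega)(i).$$
Applied to the translates $F|_kg$, this gives $I_sF=A(u)F$. It also lets us compute $A(u)$ with any convenient $H$ of type $V$.

**Step 2: a power function of type $V$.** For $\alpha\in\mathbb C^n$ put $\Delta_\alpha(t\,{}^tt)=\prod_jt_{jj}^{2\alpha_j}$, where $t$ is lower triangular with positive diagonal. Consider the Borel subgroup of matrices $\left(\begin{smallmatrix}t&*\\0&{}^tt^{-1}\end{smallmatrix}\right)$ with $t$ lower triangular. Its half-sum of positive roots is $(1,\dots,n)$.

By Casselman's subrepresentation theorem [Kn, Chapter VIII], $V$ embeds in a principal series induced from this subgroup. Comparing infinitesimal characters shows that the exponents $(\mu_j)$ of the inducing character are a signed permutation of $(k_j-j)$. We will not need to know which one. By the Iwasawa decomposition, the weight $k$ vector of this principal series corresponds to
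$$
H(z)=\det y^{-k/2}\,\Delta_\lambda(y),\qquad\lambda_j=\tfrac12(\mu_j+j).
$$
So this $H$ has type $V$, and $H(i)=1$.

**Step 3: the integral.** Put $d^*y=\det y^{-h}dy$. The Siegel–Gindikin formula [FK, §VII.1] is
$$
\int_{y>0}e^{-\operatorname{tr}Ty}\Delta_\alpha(y)\,d^*y=\Gamma_n(\alpha)\Delta_\alpha(T^{-1}),\qquad
\Gamma_n(\alpha)=\pi^{\frac{n(n-1)}4}\prod_{j=1}^n\Gamma\Bigl(\alpha_j-\frac{j-1}2\Bigr).\tag{4}
$$
Reversing the order of the coordinates gives
$$
\int_{T>0}e^{-\operatorname{tr}T}\Delta_\alpha(T^{-1})\det T^c\,d^*T=\pi^{\frac{n(n-1)}4}\prod_{j=1}^n\Gamma\Bigl(c-\alpha_j-\frac{n-j}2\Bigr).\tag{5}
$$

Take $\alpha_j=\lambda_j+s+k/2-h$ and $c=k+2s-h$. Since $i-\bar z=i(1+y+ix)$,
$$
A(u)=i^{-nk}\int_{y>0}\Delta_\alpha(y)\left[\int\det(1+y+ix)^{-k-s}\det(1+y-ix)^{-s}\,dx\right]d^*y.
$$
For scalar $a$, formula (4) continues to complex matrices with positive real part. It shows that $\Gamma_n(a)\det(1+y+ix)^{-a}$ is the Fourier transform of the function $e^{-\operatorname{tr}T(1+y)}\det T^{a-h}$ supported on $T>0$.

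Parseval's formula for the pairing $\operatorname{tr}Tx$ has constant $(2\pi)^n\pi^{n(n-1)/2}=2^n\pi^{nh}$. So the bracket equals
$$
\frac{2^n\pi^{nh}}{\Gamma_n(k+s)\Gamma_n(s)}\int_{T>0}e^{-2\operatorname{tr}T(1+y)}\det T^c\,d^*T.
$$
Integrate over $y$ by (4), replace $T$ by $T/2$, and integrate over $T$ by (5). This gives
$$
A(u)=i^{-nk}\,2^{n-nc}\,\pi^{nh}\prod_{j=1}^n
\frac{\Gamma\bigl(\alpha_j-\frac{j-1}2\bigr)\,\Gamma\bigl(c-\alpha_j-\frac{n-j}2\bigr)}
{\Gamma\bigl(k+s-\frac{n-j}2\bigr)\,\Gamma\bigl(s-\frac{n-j}2\bigr)} .
$$
The arguments in the numerator are $(u\pm\mu_j)/2$, so the product is invariant under signed permutations of $\mu$. The arguments in the denominator are $(u\pm k+j)/2$, and $c=u+(n-1)/2$. This is (3).

The same computation, with both exponents $k+s$ and $s$ replaced by $k/2+\operatorname{Re}s$, proves absolute convergence for large $\operatorname{Re}s$. With $\lambda=0$ it also covers the translates of $F$, since $\det y^{k/2}F$ is bounded.

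**Step 4: special values.** Put $m_j=(k-k_j)/2$, a nonnegative integer. The $j$-th factor of the product in (3) is
$$
\prod_{l=0}^{m_j+j-1}\Bigl(\frac{u+k_j-j}2+l\Bigr)^{-1}\ \prod_{l=1}^{m_j}\Bigl(\frac{u-k_j+j}2-l\Bigr).
$$
At $u=r$ the terms of the first product are positive. Those of the second are negative, because $r\le k_n-n\le k_j-j$. All are rational. ∎

**Proposition 5** (pullback formula). *Let $f\in S_\rho(N)$ be an eigenform at all $p\nmid N$, and let $F=\mathcal Df$. Then, as meromorphic functions of $s$,*
$$
\int_{\Gamma\backslash\mathbb H_n}K(z,w;s,\chi)\,F(-\bar z)\det y^k\,d\mu(z)=A(u)\,\frac{L^N(u,f,\chi)}{b(u,\chi)}\,F(w).
$$

*Proof.* For large $\operatorname{Re}s$, insert Lemma 3 and unfold to a sum over $\mathcal G/\Gamma$ of integrals over $\mathbb H_n$. In the term indexed by $g$, substitute $z\mapsto g^{-1}z$. We have
$$-\overline{g^{-1}z}=g^*(-\bar z),\qquad\overline{j(g^{-1},z)}=j(g^*,-\bar z).$$
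So that integral becomes
$$
\int_{\mathbb H_n}\Phi_s(z,w)\,(F|_kg^*)(-\bar z)\det y^k\,d\mu=I_s(F|_kg^*)(w)=A(u)\,(F|_kg^*)(w).
$$
As $g$ runs over $\mathcal G/\Gamma$, the element $g^*$ runs over $\Gamma\backslash\mathcal G$. Now apply (2), noting that $k+2s=u+n$. The identity continues to all $s$, because $K$ has moderate growth and $F$ decreases rapidly. ∎

Up to normalization, this is the classical form of the integral representation of [PSS, Theorem 6.4], which is thus also reproved.

## 6. The reciprocity law

**Theorem B.** *Let $0\ne f\in S_\rho(N)$ be an eigenform at all $p\nmid N$, and suppose that every conjugate $f^\sigma$ has real Fourier coefficients. Let $\chi$ have conductor dividing $N$, with $\chi(-1)=(-1)^k$. Let $1\le r\le k_n-n$ and $r\equiv k-n\pmod 2$, with $\chi^2\ne1$ if $r=1$. Then*
$$
\frac{L^N(r,f,\chi)}{(2\pi i)^{(n+1)r}\,G(\chi)^{n+1}\,\pi^{nk}\,\langle\mathcal Df,\mathcal Df\rangle}
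$$
*is finite and equivariant in $(f,\chi)$.*

*Proof.* Put $F=\mathcal Df$. Let $\mathcal N$ be the space of nearly holomorphic forms of weight $k$, level $N$, and degree at most a sufficiently large bound. By Lemmas 2 and 3, $K_\chi$ and $K_\chi^\sigma=K_{\chi^\sigma}$ are symmetric and lie in $\mathcal N$ as functions of either variable. Since $\mathcal N$ is finite-dimensional, they lie in $\mathcal N\otimes\mathcal N$.

The coefficients of $F$ are real, so $F(-\bar z)=\overline{F(z)}$. Take $s=-m$, that is $u=r$, in Proposition 5. Since $A(r)\neq0$, the value $L^N(r,f,\chi)$ is finite, and $\langle K_\chi(\cdot,w),F\rangle=c(f,\chi)F(w)$ with
$$
c(f,\chi)=\frac{A(r)}{\operatorname{vol}(\Gamma\backslash\mathbb H_n)}\cdot\frac{G(\chi)^n\,L^N(r,f,\chi)}{\pi^{2nm}\,b(r,\chi)} .
$$
The same holds for $(f^\sigma,\chi^\sigma)$. By Lemma 1, $c(f,\chi)/\langle F,F\rangle$ is equivariant.

Write $\sim$ for equality up to a nonzero equivariant factor. Lemma 4 and (F5) give
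$$
\frac{A(r)}{\operatorname{vol}(\Gamma\backslash\mathbb H_n)}\sim i^{-nk},\qquad
\pi^{2nm}\sim(2\pi i)^{n(k-n-r)},\qquad
b(r,\chi)\sim(2\pi i)^{(2n+1)r+n^2}G(\chi)^{2n+1}.
$$
The two exponents of $2\pi i$ add up to $nk+(n+1)r$, and $i^{nk}(2\pi i)^{nk}\sim\pi^{nk}$. The theorem follows. ∎

### Proof of Theorem A

Now let $n=2$.

**The period.** For almost all $p$, $\Pi_p$ determines a character $\lambda_p$ of the spherical Hecke algebra of $\mathrm{Sp}_4(\mathbb Q_p)$. Its values on double cosets are real, because $\Pi_p$ is unitary and every double coset is stable under inversion.

Let $S(\Pi,N)\subset S_\rho(N)$ be the space of forms with eigencharacter $\lambda_p$ for almost all $p$. By the usual dictionary between automorphic and Siegel modular forms, it is nonzero for some $N\ge3$. Let $N_\Pi$ be the least such $N$.

Enumerate the scalar Fourier coefficients of $\rho$-valued forms, once and for all. The finite-dimensional space $S(\Pi,N_\Pi)$ contains a unique form $f_\Pi$ whose first nonzero coefficient occurs as late as possible and equals $1$. Indeed, the difference of two distinct such forms would begin later.

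By (F1), $S({}^\sigma\Pi,N)=S(\Pi,N)^\sigma$ for all $N$. Uniqueness gives
$$f_{{}^\sigma\Pi}=f_\Pi^{\,\sigma}.$$
Complex conjugation preserves $S(\Pi,N_\Pi)$, so it fixes $f_\Pi$. This holds for every $\Pi$, so all conjugates of $f_\Pi$ have real coefficients. Define
$$
C(\Pi)=\pi^{2k}\,\langle\mathcal Df_\Pi,\mathcal Df_\Pi\rangle>0 .
$$
This number depends only on the $\lambda_p$ for almost all $p$. Those are unchanged by near equivalence and by twisting. This proves (1) and (2).

**The identity for large $S$.** Choose $N$ divisible by $N_\Pi$, by the conductor of $\chi$, and by the primes in $S$. Include also the finitely many primes at which $\Pi$ is ramified or $f_\Pi$ fails to have eigencharacter $\lambda_p$. Then
$$L^N(u,f_\Pi,\chi)=L^N(u,\Pi\boxtimes\chi,\varrho_5),$$
and likewise after conjugation by $\sigma$. Theorem B now gives (3) with $L^N$ in place of $L^S$.

**The remaining Euler factors.** It remains to multiply by the local factors at $p\mid N$, $p\notin S$. As in [PSS], these are defined by the Gan–Takeda parameter $\phi_p$ of $\Pi_p$. Their values at integers $r\ge1$ are equivariant and finite. These standard properties are also used in the original proof, and we recall why they hold.

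*Equivariance.* The parameter $\phi_p$ is constructed in [GT] by a similitude theta lift, followed by the Jacquet–Langlands correspondence where needed and the local Langlands correspondence for $\mathrm{GL}_2$ or $\mathrm{GL}_4$. Conjugating the Weil representation by $\sigma$ only changes the additive character, on which these similitude lifts do not depend. The Jacquet–Langlands correspondence commutes with $\sigma$, by its character identity. The correspondences for $\mathrm{GL}_2$ and $\mathrm{GL}_4$ commute with $\sigma$ up to a twist by the quadratic character $\sigma(|\cdot|^{1/2})/|\cdot|^{1/2}$ [He, §7]. Since $\varrho_5$ is trivial on scalars, this twist disappears. So the polynomial in $p^{-u}$ defining the Euler factor is equivariant.

*Finiteness.* Since $\Pi_\infty$ is a discrete series, Arthur's classification [GeT, Sc] shows that $\Pi$ is of general, Yoshida or Saito–Kurokawa type. In these cases the real exponents of $\phi_p$ are $\pm a,\pm b$ with $|a|<\frac12$ and $|b|\le\frac12$. The exponents $0,\pm a\pm b$ of $\varrho_5\circ\phi_p$ therefore have absolute value less than $1$. So the local factor has no pole in $\operatorname{Re}u\ge1$.

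This proves (3) for every $S$. Taking $\sigma\in\operatorname{Aut}(\mathbb C/\mathbb Q(\Pi,\chi))$ gives the last assertion. ∎
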